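# Sczech cocycles through Fourier transforms and traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron, Charollois and García attach to an equivariant Thom class an $(n-1)$-cocycle of $\mathrm{GL}_n$ with values in meromorphic forms on $A^n$, where $A$ is the additive group, the multiplicative group or an elliptic curve. They show that it is represented by explicit products of elementary $1$-forms. We give a short proof that treats the three cases together. The passage from topology to meromorphic forms follows from the eigenvalues of a trace operator. The explicit formulas follow from a partial fraction identity between Fourier transforms of currents. The method also gives a formula for every torsion cycle of degree zero.

## Introduction: partial fractions and Fourier series

### The addition formula

Eisenstein obtains the addition formula for the cotangent by summing the identity
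$$\frac1{xy}=\frac1{x(x+y)}+\frac1{y(x+y)}$$
over integer translates of $x$ and $y$ [We]. The difficulty is that these sums do not converge absolutely.

One can instead regard $x$ and $y$ as frequencies. The Fourier transform of $1/z$, of $\cot\pi z$ and of the weight one Eisenstein series is in each case the reciprocal of a linear form. The identity then becomes an equality of Fourier coefficients of distributions, and nothing needs to be regularised. Its analogues in lower degrees show that the resulting cocycle comes from the Thom class.

### What is proved

We reprove the main theorem of [BCG]: the construction of the three Sczech classes and their explicit description. The core of the proof is §§3–4. Sections 5–7 treat the assertions particular to each group. We do not revisit the arithmetic applications.

The proof in [BCG] uses Mathai–Quillen forms, two compactifications of a symmetric space, and adelic Eisenstein series with their analytic continuation and decay at the cusps. It also uses Dupont's logarithmic complex [Du] and mixed Hodge theory. None of these is needed here. Besides standard facts about currents and homological algebra, we use three classical results.

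- The cohomology of a smooth affine complex variety is computed by its algebraic differential forms [Gr].
- The cohomology of the complement of a linear arrangement in $\mathbf C^n$ is the algebra generated by the forms $\omega_\ell=d\ell/(2\pi i\ell)$ [Br]. This only serves to define the additive class.
- The Steinberg module $\mathrm{St}(\mathbf C^n)$ is presented by symbols $[v_1,\dots,v_n]$ that are alternating, invariant under scaling of each $v_i$, zero on dependent tuples, and subject to $\sum_i(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_n]=0$ [KaS, Corollary 2].

### Relations with the work of Sczech, Nori, Sharifi–Venkatesh and Xu

The rational cocycle $\det(v_1,\dots,v_n)/\prod\xi(v_i)$ is due to Sczech [Sc]. So is the device of selecting the first column of a matrix on which a linear form is non-zero, which we use modulo $N$. Currents given by Fourier series represent Eisenstein and polylogarithm classes in the work of Nori [No], Levin [Le] and Kings–Sprang [KS].

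Sharifi and Venkatesh [SV] use trace-fixed complexes for $n=2$. The closest work is that of Xu. In [X1] he treats tori for all $n$, using push-forwards, cones and relations in Bloch's cycle complex. In [X2] he computes the elliptic class for $n=2$ by solving an equation in equivariant currents with the Bruhat decomposition. An elliptic theory for general $n$, based on presentations of restricted Steinberg modules, is announced in [X3].

We borrow the push-forwards, the cones and the formulation by currents. What we add is Lemma 4 and the use of Lemma 5. The latter gives at once the cocycle relation, all relations among partial modular symbols, and the comparison with the topological class.

## 1. From the Thom class to a group cocycle

Let $n\ge2$ and $T=A^n$. Coefficients are complex.

- In the *additive case*, $A=\mathbf C$, $G=\mathrm{GL}_n(\mathbf C)$ is discrete, $D=\delta_0$, and hyperplanes are linear.
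- In the *multiplicative* and *elliptic cases*, $A=\mathbf C/\mathbf Z$ or $\mathbf C/(\mathbf Z+\tau\mathbf Z)$, $G$ is a subgroup of $\mathrm{GL}_n(\mathbf Z)$, and $D=\sum D(x)\delta_x$ is a $G$-invariant finite combination of torsion points. A hyperplane is a torsion translate of the kernel of a primitive integral linear form.

An *arrangement* is a finite union of hyperplanes. Its complement is affine, provided in the elliptic case that it contains $n$ hyperplanes with independent directions. We write $|D|$ for the support of $D$ and $dz=dz_1\wedge\dots\wedge dz_n$. Cochains are left homogeneous; inverting the group elements gives the convention of [BCG].

### 1.1. Primitives

Let $\mathcal D_k(X)$ be the space of currents of dimension $k$, with boundary $\partial$ transposed to $d$. For $U$ open in $T$, the homology of $\mathcal D_\bullet(U)$ in dimension $k$ is $H^{2n-k}(U)$. A locally integrable $j$-form $\omega$ is identified with the current $\alpha\mapsto(-1)^{j(j-1)/2}\int\omega\wedge\alpha$. This fixes the overall sign of our classes.

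Let $D*K$ be the sum over $x$ of $D(x)$ times the translate of $K$ by $x$. For an integral matrix $a$ with $\det a\neq0$ we have
$$a^*(D*a_*K)=(a^*D)*K,\tag{1}$$
because both sides are the sum of the translates of $K$ by $x$, with coefficients $D(ax)$.

A *primitive* of $D$ is a sequence of equivariant maps $K_k:G^k\to\mathcal D_k(T)$, with $K_0=D$, such that
$$\partial K_k=\delta K_{k-1},\qquad \delta K_{k-1}(g_1,\dots,g_k)=\sum_i(-1)^{i-1}K_{k-1}(g_1,\dots,\widehat{g_i},\dots,g_k).\tag{2}$$
Thus $(K_k)_{k\ge1}$ has total differential $D$ in the double complex that computes $H_G^\bullet(T)$. Its restriction to $T-|D|$ represents a lift to $H_G^{2n-1}(T-|D|)$ of the Thom class of $D$, and every lift arises in this way. Two primitives are *equivalent* if they differ by a total coboundary.

Since $G$ acts freely on $G^k$ for $k\geq1$, equation (2) can be solved one orbit at a time. So if $D$ lies in an acyclic $G$-stable subcomplex, it has a primitive there, unique up to equivalence.

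In the multiplicative and elliptic cases, averaging over the maximal compact subgroup of $T$ is an idempotent chain map that induces the identity on homology. Its kernel is therefore acyclic, and it contains $D$ if $\deg D=0$. A primitive in this kernel is called *normalised*. The operators $a^*$ and $a_*$ preserve the kernel. By uniqueness, the normalised lift is fixed by $[s]_*$ whenever $D$ is, where $[s]$ is multiplication by $s$. In the elliptic case this property characterises the lift chosen in [BCG].

### 1.2. Removing hyperplanes

Let $U_0$ be the complement of an arrangement containing $|D|$, and assume that it is affine. For $\mathbf g=(g_1,\dots,g_k)$ put $U(\mathbf g)=\bigcap g_iU_0$. This affine variety has no cohomology above degree $n$. Starting from $B_0=0$, we can therefore solve equivariantly
$$\partial B_k=K_k-\delta B_{k-1},\qquad B_k(\mathbf g)\in\mathcal D_{k+1}(U(\mathbf g)),\qquad 1\le k<n,$$
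the right side being closed by (2). Then
$$\mathbf g\longmapsto[K_n(\mathbf g)-\delta B_{n-1}(\mathbf g)]\in H^n(U(\mathbf g))\tag{3}$$
is a cocycle with values in $M=\varinjlim H^n(U)$, the limit over complements of arrangements. Its class $e(K)\in H^{n-1}(G,M)$ is the image of the lift under the edge map of the spectral sequence of the double complex. It does not depend on the choices, and the $B_k$ may equally be chosen in $\varinjlim\mathcal D_\bullet(U)$. Taking $B=0$ gives the following.

**Observation.** *If each $K_k(\mathbf g)$ with $k<n$ is supported on an arrangement, then $e(K)$ is represented by $\mathbf g\mapsto[K_n(\mathbf g)]$.*

### 1.3. Meromorphic forms

In the additive case Brieskorn's theorem identifies $M$ with the span $\Omega^n_{\rm aff}$ of the forms $\omega_{\ell_1}\wedge\dots\wedge\omega_{\ell_n}$.

In the other two cases let $U=T-\Upsilon$, with $\Upsilon$ an arrangement. A *layer* is a connected component of an intersection of hyperplanes of $\Upsilon$. An integer $s>1$ is *adapted* if $[s]$ maps each layer to itself. This holds for all $s\equiv1$ modulo a suitable integer.

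For such $s$ we have $[s]^{-1}U\subset U$, so the trace $[s]_*$ acts on $H^j(U)$ and on the space $\Omega^j(U)$ of algebraic forms. A superscript $(1)$ denotes its generalised eigenspace for the eigenvalue $1$. Put $L(U)=\Omega^n(U)^{(1)}$.

**Theorem 1.** *Suppose that $U$ is affine. Then $\Omega^j(U)^{(1)}$ and $H^j(U)^{(1)}$ vanish for $j\ne n$, and*
$$L(U)\longrightarrow H^n(U)^{(1)}$$
*is an isomorphism. These spaces and the spectral projections onto them do not depend on $s$. The forms in $L(U)$ have logarithmic poles.*

Projecting onto $H^n(U)^{(1)}$ and inverting this isomorphism gives a map $M\to\Omega^n_{\rm mer}(T)$. It commutes with $G$, with torsion translations and with each $a^*$, as one sees by taking $s\equiv1$ modulo a sufficiently divisible integer.

In all three cases we let
$$S(K)\in H^{n-1}(G,\Omega^n_{\rm mer}(T))$$
be the image of $e(K)$. This is the class of [BCG, Chapter 1], where the projection is applied before the edge map; the two operations commute.

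If $T$ is affine, the edge class of a difference of two primitives can be computed with $U_0=T$. Hence $S(K)$ is independent of $K$ in the additive case. In the multiplicative case it is independent of $K$ up to $H^{n-1}(G,\mathbf C\,dz)$.

We write $S[D]=S(K)$, where $K$ is arbitrary in the additive case and normalised when $\deg D=0$.

## 2. Statement of the results

Let $\kappa=f(z)\,dz$ be the following $1$-form on $A$.

| Additive | Multiplicative | Elliptic |
|---|---|---|
| $f=\dfrac1{2\pi iz}$ | $f=\varepsilon(z)=\dfrac1{2i}\cot\pi z$ | $f=E_1^*(\tau,z)=E_1(\tau,z)+\dfrac{\operatorname{Im}z}{\operatorname{Im}\tau}$ |

Here $E_1=\frac1{2\pi i}\sum_\lambda(z+\lambda)^{-1}$, with Eisenstein summation. We use two classical properties [We]. First, $\partial\kappa=\delta_0$, minus the Haar probability measure in the elliptic case. Second, $[s]_*\kappa=\kappa$ for every non-zero integer $s$.

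For independent vectors $v_1,\dots,v_n$, integral outside the additive case, let $h=(v_1|\cdots|v_n)$ and let $(v_j^*)$ be the dual basis. Put
$$\Phi_D(v_1,\dots,v_n)=\frac1{\det h}\sum_{b\in T}D(hb)\,f(v_1^*-b_1)\cdots f(v_n^*-b_n)\,dz.\tag{4}$$
For dependent vectors put $\Phi_D=0$. In the additive case (4) is $\omega_{v_1^*}\wedge\dots\wedge\omega_{v_n^*}$. The sign of $b_j$ is that of [BCG, Chapters 8–9].

A non-zero $v\in\mathbf Z^n$ is *good* for $D$ if $D$ sums to zero on every coset of the subgroup $Av$. The condition $D\in\mathrm{Div}^\circ$ of [BCG] says that $e_1$ is good. In the additive case we call every non-zero $v\in\mathbf C^n$ good.

**Theorem 2 (main theorem).** *Assume that we are in the additive case or that $\deg D=0$. Then $S[D]$ exists and has the following properties.*

*(a) On good vectors, $\Phi_D$ is a rational form, regular outside the translates by $|D|$ of the hyperplanes spanned by $n-1$ of the $v_i$. It defines a $G$-equivariant homomorphism on the subgroup of $\mathrm{St}(\mathbf C^n)$ generated by symbols of good vectors.*

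*(b) If $v$ is good, then $(g_1,\dots,g_n)\mapsto\Phi_D(g_1v,\dots,g_nv)$ is a cocycle representing $S[D]$.*

*In the multiplicative and elliptic cases we have moreover:*

*(c) Let $|D|\subset T[N]$. Write $D=\sum_{\chi\ne1}D_\chi$, where $D_\chi$ is a multiple of the character $\chi$ of $T[N]$. Let $v(g,\chi)$ be the first column $v$ of $g$ such that $\chi$ is non-trivial on $A[N]v$. Then $S[D]$ is represented by*
$$(g_1,\dots,g_n)\longmapsto\sum_{\chi\neq1}\Phi_{D_\chi}\big(v(g_1,\chi),\dots,v(g_n,\chi)\big).$$

*(d) For every $U_0$ as in §1.2, $S[D]$ has a representative whose value at $\mathbf g$ is regular on $U(\mathbf g)$.*

*(e) The class $S[D]$ is linear in $D$. If $G$ has finite index and $GaG=\bigsqcup Ga_j$, with $a$ integral and $\det a\ne0$, then*
$$\mathbf T(a)S[D]=S\Big[\sum a_j^*D\Big],\qquad \sum_j a_j^*\Phi_D(a_jv_1,\dots,a_jv_n)=\Phi_{\sum a_j^*D}(v_1,\dots,v_n).$$
*Scalar matrices give the distribution relations.*

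**Theorem 3 (complements).**

*(a) Additive case. The class $S[\delta_0]$ is non-zero in $H^{n-1}(G,\Omega^n_{\rm aff})$. With $\ell_j=e_1^*\circ g_j^{-1}$, it is also represented by $(-1)^{n-1}\omega_{\ell_1}\wedge\dots\wedge\omega_{\ell_n}$.*

*(b) Multiplicative case. Every $D$, of any degree, has a primitive. If $G$ has finite index and $\chi_0$ is a primitive linear form, there are cocycles $\sigma[D]$, linear in $D$, each representing $S(K)$ for a primitive $K$ of $D$, such that:*

- *$\sigma[D](\mathbf g)$ is regular outside $\bigcup_j(|D|+g_j\ker\chi_0)$;*
- *$\sigma[[s]^*D]=[s]^*\sigma[D]$ for all $s\geq1$;*
- *$\mathbf T(a)\sigma[D]$ is cohomologous to $\sigma[\sum a_j^*D]$.*

*(c) Elliptic case. Let $D$ have degree zero and be defined over a modular curve $\Lambda\backslash\mathfrak H$. Then Theorem 2 holds with values in meromorphic $n$-forms on the total space of the family, and (4) gives their restrictions to the fibres. The class is also equivariant for the Hecke operators of $\Lambda$. If $|D|\subset(\mathbf Q/\mathbf Z)^n$ and the $v_j$ are good, then $E_1^*$ may be replaced by $E_1$ in (4).*

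These statements correspond to those of the arXiv version of [BCG] as follows.

| [BCG] | Here |
|---|---|
| Theorem 3.5 | Theorem 1 |
| Proposition 1.3, Theorems 2.1 and 2.2 | Theorems 2 and 3(a) |
| Theorems 1.7, 2.3 and 2.6 | Theorems 2 and 3(b) |
| Theorems 1.8, 2.8 and 2.10 | Theorems 2 and 3(c) |
| Theorem of the introduction | §6.3 |

Two details differ. The sign $(-1)^{n-1}$ in Theorem 3(a) is absent from [BCG]; for $n=2$ it can be read off the two formulas. Also, their Theorem 2.8 asks that the regular elliptic representative be linear in $D$. We show in §7 that this is incompatible with the condition on its poles, and we say what remains true.

## 3. Cohomology of arrangements: proof of Theorem 1

For $\varphi\in\mathcal O(U)$ put $\mathrm{Tr}_s\varphi(z)=\sum_{sw=z}\varphi(w)$. In the next lemma $n\ge0$ is arbitrary and $U$ need not be affine.

**Lemma 4.** *For adapted $s$ and $t$, the commuting operators $\mathrm{Tr}_s$ and $\mathrm{Tr}_t$ are locally finite on $\mathcal O(U)$. Their joint eigenvalues are $(0,0)$ or $(s^m,t^m)$, with $m\ge n$ an integer.*

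*Proof.* The conclusion passes to stable subspaces, extensions and increasing unions. We argue by induction on $n$ and on the number of hyperplanes.

Let $\Upsilon$ be empty. In the elliptic case $\mathcal O(T)=\mathbf C$ and $\mathrm{Tr}_s=s^{2n}$. In the multiplicative case $\mathrm{Tr}_s$ sends a Laurent monomial $q^\mu$ to $s^nq^{\mu/s}$ if $s\mid\mu$, and to $0$ otherwise. So it equals $s^n$ on the constants and is locally nilpotent on the span of the other monomials.

Now let $\Upsilon=\Upsilon'\cup H$. Choose coordinates in which $H=A^{n-1}\times\{x\}$, so that $sx=tx=x$. Let $F_k\subset\mathcal O(U)$ consist of the functions with a pole of order at most $k$ along $H$. Then $F_0=\mathcal O(T-\Upsilon')$. For $k\ge1$, the leading coefficient in
$$\varphi=\varphi_k(z')\,(z_n-x)^{-k}+\cdots$$
embeds $F_k/F_{k-1}$ in $\mathcal O(H-\Upsilon')$.

Since $[s]$ preserves each hyperplane, a preimage of a point of $H-\Upsilon'$ lies either in $H-\Upsilon'$ or in $U$. Only the former contribute to the pole of $\mathrm{Tr}_s\varphi$, and near them $w_n-x=(z_n-x)/s$. Thus $F_k$ is stable and
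$$(\mathrm{Tr}_s\varphi)_k=s^k\,\mathrm{Tr}_s(\varphi_k).\tag{5}$$
The same holds for $t$. By induction, the exponents occurring in $F_k/F_{k-1}$ are at least $k+n-1\ge n$. ∎

*Proof of Theorem 1.* On $j$-forms we have $[s]_*(\varphi\,dz_J)=s^{-j}\,\mathrm{Tr}_s\varphi\;dz_J$. By Lemma 4, the complex $\Omega^\bullet(U)$ is the direct sum of its generalised eigenspaces, and this decomposition does not depend on $s$. The eigenvalue $1$ occurs only in degree $n$. Grothendieck's theorem now gives every assertion except the last.

Let $\varphi\,dz\in L(U)$ have a pole of order $k\geq1$ along $H$. The generalised eigenvalue of $\varphi$ is $s^n$, so (5) gives $n\ge k+n-1$. Therefore
$$\text{a form in }L(U)\text{ has simple poles, and its residue on }H\text{ lies in }L(H-\Upsilon').\tag{6}$$

Call a germ of a top form *tame* if it has at most simple poles along the hyperplanes, no other poles, and tame residues. By (6), the germs of forms in $L(U)$ are tame. Logarithmic germs in the sense of [Du] are sums of terms $\nu\wedge\bigwedge d\ell_i/\ell_i$, with $\nu$ holomorphic and the $\ell_i$ local equations of hyperplanes. They are also tame.

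Conversely, let $\omega$ be tame with a pole on $H$. By induction on the dimension its residue is logarithmic, so it is the residue of a logarithmic germ $\eta$ for the same arrangement. Then $\omega-\eta$ is tame for an arrangement with one hyperplane fewer. A second induction shows that $\omega$ is logarithmic. ∎

## 4. Explicit cocycles: proof of Theorem 2

### 4.1. The currents and their Fourier transforms

For independent $v_1,\dots,v_k$, the homomorphism $h:A^k\to T$ given by $w\mapsto\sum w_iv_i$ is proper. Put
$$K_D(v_1,\dots,v_k)=D*h_*\big(\kappa(w_1)\wedge\dots\wedge\kappa(w_k)\big)\in\mathcal D_k(T).$$
Put $K_D=0$ on dependent tuples and $K_D(\,)=D$. These currents are tempered, and $g_*K_D(v_1,\dots,v_k)=K_{g_*D}(gv_1,\dots,gv_k)$. For $k<n$ they are supported on arrangements. For $k=n$, formula (1) gives
$$h^*K_D(v_1,\dots,v_n)=(h^*D)*(\kappa\wedge\dots\wedge\kappa),\tag{7}$$
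so $K_D(v_1,\dots,v_n)$ is the form $\Phi_D(v_1,\dots,v_n)$.

Write the unitary characters of $T$ as $e^{\xi}$, where $\xi:\mathbf C^n\to i\mathbf R$ is $\mathbf R$-linear. The Fourier transform of a $k$-current takes values in $\bigwedge^k(\mathbf C^n\otimes_{\mathbf R}\mathbf C)$. It is defined on constant forms $\alpha$ by $\langle\widehat K(\xi),\alpha\rangle=K(e^\xi\alpha)$, in the sense of tempered distributions when $T$ is not compact.

Since $d(e^\xi\alpha)=e^\xi\,\xi\wedge\alpha$, the boundary $\partial$ becomes the contraction $\iota_\xi$. For $v\in\mathbf C^n$ we write $\bar v=\sum\overline{v_j}\,\partial/\partial\bar z_j$.

**Lemma 5.** *If $v_1,\dots,v_k$ are good, then*
$$\widehat{K_D(v_1,\dots,v_k)}(\xi)=\widehat D(\xi)\;\frac{\bar v_1}{\xi(\bar v_1)}\wedge\dots\wedge\frac{\bar v_k}{\xi(\bar v_k)},\tag{8}$$
*where the right side is read as $0$ when $\widehat D(\xi)=0$. Consequently*
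$$\partial K_D(v_1,\dots,v_k)=\sum_i(-1)^{i-1}K_D(v_1,\dots,\widehat{v_i},\dots,v_k).\tag{9}$$

*Proof.* For dependent vectors both sides of (8) vanish, so we may assume the $v_i$ independent.

The current $\kappa$ kills test forms of type $(1,0)$, so $\widehat\kappa$ is a multiple of $\partial_{\bar z}$. The formula for $\partial\kappa$ says that $\iota_\xi\widehat\kappa=1$ away from $\xi=0$. Hence $\widehat\kappa=\partial_{\bar z}/\xi(\partial_{\bar z})$ there. In the additive case this holds everywhere, because the difference is supported at $0$ and homogeneous of degree $-1$.

With our sign convention, $\kappa\wedge\dots\wedge\kappa$ is the external product of the currents $\kappa$. The Fourier transform turns $h_*$ into the substitution $\xi\mapsto\xi\circ h$, followed by $\partial_{\bar w_i}\mapsto\bar v_i$. It turns $D*$ into multiplication by $\widehat D$. This proves (8) in the additive case, where the right side is locally integrable.

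In the other cases $\widehat D$ is locally constant, because $D$ is supported on torsion points. If $\xi(\bar v_i)=0$, then $e^\xi$ is trivial on $Av_i$, and $\widehat D(\xi)=0$ because $v_i$ is good. So $\widehat\kappa$ is only used away from $0$, and (8) follows.

Finally, the vectors $u_i=\bar v_i/\xi(\bar v_i)$ satisfy $\xi(u_i)=1$. Whether or not they are independent,
$$\iota_\xi(u_1\wedge\dots\wedge u_k)=\sum_i(-1)^{i-1}u_1\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_k .$$
Multiplying by $\widehat D$ gives (9). ∎

### 4.2. Proof of Theorem 2

**(a)** Outside the additive case, goodness means that $h^*D$ sums to zero along each coordinate direction. It is therefore a combination of tensor products of differences $\delta_b-\delta_{b'}$. By (7), $h^*\Phi_D$ is a combination of products of the forms
$$\kappa(w_j-b)-\kappa(w_j-b').\tag{10}$$
These are rational, since the non-holomorphic terms of $E_1^*$ cancel. So $\Phi_D$ is rational. Its singularities lie on the sets $|D|+h(\{w_j=0\})$. Since $[s]_*\kappa=\kappa$, we have $[s]_*\Phi_D=\Phi_{[s]_*D}$, so $\Phi_D$ belongs to some $L(U)$.

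In all three cases, the rational function $u_1\wedge\dots\wedge u_n$ of $\xi$ satisfies the defining relations of $\mathrm{St}(\mathbf C^n)$. The last relation is the contraction of $u_0\wedge\dots\wedge u_n=0$. Any relation in $\mathrm{St}(\mathbf C^n)$ among symbols of good vectors thus gives an identity of rational functions, valid wherever their denominators are non-zero. By (8), the forms $\Phi_D$ satisfy the same relation.

**(b)** By (9), the maps $K_k(\mathbf g)=K_D(g_1v,\dots,g_kv)$ form a primitive of $D$. This proves existence in the additive case. In the other cases the primitive is normalised, because $D*K$ has average zero when $\deg D=0$.

By the Observation of §1.2, $e(K)$ is represented by the cohomology classes of the forms $\Phi_D(g_1v,\dots,g_nv)$. These forms lie in $\Omega^n_{\rm aff}$ or in some $L(U)$. They are therefore the very forms that §1.3 attaches to their classes.

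**(c)** The column $v(g,\chi)$ exists because the subgroups $A[N]ge_i$ generate $T[N]$. It is good for $D_\chi$. Indeed, the sum of $D_\chi$ over a coset of $Av$ is unchanged when multiplied by $\chi(x)$, for any $x\in A[N]v$.

By (9), the maps
$$K_k(\mathbf g)=\sum_{\chi\neq1} K_{D_\chi}\big(v(g_1,\chi),\dots,v(g_k,\chi)\big)$$
satisfy (2). They are equivariant, because $g_*D_\chi=D_{g\chi}$ and $v(gg',g\chi)=g\,v(g',\chi)$. We conclude as in (b).

**(d)** Apply Theorem 1 on $U(\mathbf g)$ to the cocycle (3).

**(e)** Linearity follows from the uniqueness of normalised primitives. If $K$ is a normalised primitive of $D$, then $\mathbf g\mapsto a_j^*K(a_j\mathbf ga_j^{-1})$ is a normalised primitive of $a_j^*D$ for the group $G\cap a_j^{-1}Ga_j$. Hence $a_j^*S[D]=S[a_j^*D]$ on that group.

Summing over $j$ proves the first identity on a subgroup of finite index. Restriction to such a subgroup is injective in characteristic zero. The second identity is (1). ∎

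## 5. The additive case: proof of Theorem 3(a)

### 5.1. The dual cocycle

For every tuple $\mathbf g=(g_1,\dots,g_k)$ choose, equivariantly, a non-zero vector $u(\mathbf g)$ that is killed by $\ell_1,\dots,\ell_k$ if $k<n$. Let $\mathbf g_I$ be the subtuple indexed by $I$. Barycentric subdivision is a chain map, so
$$K'_k(\mathbf g)=\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}(\pi)\,K_{\delta_0}\big(u(\mathbf g_{\{\pi1\}}),u(\mathbf g_{\{\pi1,\pi2\}}),\dots,u(\mathbf g)\big)$$
is a primitive. By the Observation, $K'_n$ represents $S[\delta_0]$.

For fixed $\mathbf g$, the value $K'_n(\mathbf g)$ does not depend on the choice of the vectors $u(\mathbf g_I)$. Two choices give chains that differ by a boundary and by a prism over the boundary of the simplex. The map $\Phi_{\delta_0}$ kills boundaries. It also kills each simplex of the prism, whose vertices all lie in one hyperplane $\ker\ell_i$.

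If the $\ell_j$ are dependent, take all the vectors equal; the value is $0$. Otherwise let $(w_j)$ be the dual basis. Take $u(\mathbf g)=w_1$, and for proper $I$ take $u(\mathbf g_I)=w_j$, where $j$ is the least index outside $I$. Only $\pi=\mathrm{id}$ gives distinct vectors. The value is therefore
$$\Phi_{\delta_0}(w_2,\dots,w_n,w_1)=(-1)^{n-1}\omega_{\ell_1}\wedge\dots\wedge\omega_{\ell_n}.$$

### 5.2. Non-vanishing

Let $C_k$ be the span of the currents $K_{\delta_0}(v_1,\dots,v_k)$, so that $C_n=\Omega^n_{\rm aff}$. Densities on distinct $k$-dimensional subspaces $W$ are mutually singular, so $C_k$ is a direct sum indexed by these subspaces.

Suppose that $K_n=\delta b$, with $b$ valued in $C_n$. Replace $K_{n-1}$ by $K_{n-1}-\partial b$ and $K_n$ by $0$. This gives an augmentation-preserving chain map from the bar resolution to the complex $C_{n-1}\to\dots\to C_1$. For every subgroup $\Gamma\subset G$, the group $H_m(\Gamma,\mathbf C)$ is then a direct summand of the hyperhomology of this complex. It vanishes if $H_{m-k+1}(\Gamma,C_k)=0$ for $1\le k<n$.

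Let $\mathbb D$ be a central division algebra of degree $n$ over $\mathbf Q(i)$. Take $\Gamma$ torsion-free and of finite index in the norm one group of an order. It is a cocompact lattice in $\mathrm{SL}_n(\mathbf C)$ [PR, §4.5], so $H_m(\Gamma,\mathbf C)\ne0$ for $m=n^2-1$.

The stabiliser in $\mathbb D$ of a proper non-zero subspace $W$ is a proper division subalgebra $\mathbb D'$, of dimension at most $n^2/2$. The stabiliser $\Gamma_W$ acts freely and properly on the symmetric space of $(\mathbb D'\otimes_{\mathbf Q(i)}\mathbf C)^\times$, whose real dimension is $\dim\mathbb D'$. By Shapiro's lemma, $H_j(\Gamma,C_k)=0$ for $j>n^2/2$ and $1\le k<n$. But $m-k+1\ge n^2-n+1>n^2/2$, a contradiction. ∎

## 6. The multiplicative case: proof of Theorem 3(b)

### 6.1. Cycles of non-zero degree

Let $p=\operatorname{Im}:T\to\mathbf R^n$, with section $\jmath(y)=iy$. Both maps are proper and equivariant. Let $\beta$ be a primitive of $\deg(D)\delta_0$ on $\mathbf R^n$, and let $K^0$ be a normalised primitive of $D-\deg(D)\delta_0$. Then $K^0+\jmath_*\beta$ is a primitive of $D$. Denote its class by $S[D,\beta]$.

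Every primitive $K$ of $D$ satisfies $S(K)=S[D,p_*K]$. Indeed, $K-K^0-\jmath_*p_*K$ is a primitive of $0$ killed by $p_*$. Its edge class can be computed with $U_0=T$, and $p_*$ is an isomorphism on homology in dimension $n$.

Since $a_*a^*=|\det a|$ on $T$, we deduce
$$a^*S[D,\beta]=S\big[a^*D,\;|\det a|\,(a^{-1})_*\beta\big].\tag{11}$$

The existence assertion in the next lemma is Sullivan's theorem on the Euler class [Su].

**Lemma 6.** *For $G$ of finite index there are classes of primitives $\beta_D$ of $\deg(D)\delta_0$ on $\mathbf R^n$, linear in $D$ and compatible with restriction, such that $\beta_{a^*D}=|\det a|\,(a^{-1})_*\beta_D$ on $G\cap a^{-1}Ga$.*

*Proof.* On the dual space $W$ of $\mathbf R^n$, consider the periodic measure
$$\mu_D=\sum_{m\in(\mathbf Z^n)^\vee}\Big(\sum_xD(x)e^{2\pi i\,m(x)}\Big)\delta_m .$$
It is $G$-invariant and satisfies $\mu_{a^*D}=|\det a|\,(a^{-1})_*\mu_D$. It is the sum of a periodic measure of mean zero and a multiple $\lambda$ of Lebesgue measure.

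Currents of mean zero that are periodic under some rational lattice form an acyclic complex, as in §1.1. So the first summand has a canonical class of primitives. The second has the primitive whose only component is $-\lambda/n$ times the Euler vector field. Both constructions are linear and commute with $\mathrm{GL}_n(\mathbf Q)$.

The germ of $\mu_D$ at $0$ is $\deg(D)\delta_0$. Passing from currents on $W$ to germs at $0$ is an equivariant quasi-isomorphism. We thus obtain a class of primitives of $\deg(D)\delta_0$ on $W$. This is the same as an element of $H_G^{n-1}(W-\{0\},\det)$ with residue $\deg D$.

Transport this element to $\mathbf R^n-\{0\}$ through the space $\{(w,y):w(y)>0\}$. The two projections of this space are $\mathrm{GL}_n(\mathbf R)$-equivariant homotopy equivalences, and the resulting map of spheres has degree one. ∎

Put $\beta_0=\beta_{\delta_0}$, which is defined on $\mathrm{GL}_n(\mathbf Z)$. Then $D*\jmath_*\beta_0$ is a primitive of $D$, for every $G$ and $D$. By (11) and the argument for Theorem 2(e), the classes $S[D,\beta_D]$ satisfy the Hecke relations.

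### 6.2. Regular representatives

Carry out §1.2 for $\beta_0$ on the complements in $\mathbf R^n$ of the real hyperplanes $g_j\ker\chi_0$. This is possible because their components are convex. Push the result forward by $\jmath$.

We obtain a cocycle whose values are combinations of classes of imaginary cones, and these classes are fixed by every $[s]_*$. Let $\sigma_0(\mathbf g)\in L(U(\mathbf g))$ be the corresponding forms, where $U_0=T-\ker\chi_0$. Every $[s]_*$ acts on $\Omega^n(U(\mathbf g))$ and commutes with the adapted traces, so it preserves $L(U(\mathbf g))$. Theorem 1 then gives $[s]_*\sigma_0=\sigma_0$ for all $s\geq1$.

The cocycle $D*\sigma_0$ represents $S[D,\deg(D)\beta_0]$. It is linear in $D$, has the required poles, and satisfies the distribution relations by (1).

The edge class of $\jmath_*(\beta_D-\deg(D)\beta_0)$ lies in $H^{n-1}(G,\mathbf C\,dz)$. Represent it by a cocycle $\psi_D$, using a fixed linear section from classes to cocycles. Positive scalars act trivially on the equivariant cohomology of $\mathbf R^n-\{0\}$. Lemma 6 therefore gives $\psi_{[s]^*D}=s^n\psi_D=[s]^*\psi_D$. So
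$$\sigma[D]=D*\sigma_0+\psi_D$$
represents $S[D,\beta_D]$ and has all the stated properties. ∎

### 6.3. Example: $n=2$

We recover the theorem in the introduction of [BCG]. Let $G=\Gamma_0(N)$ and $\pi_d=\mathrm{diag}(d,1)$. For a formal sum $\sum_{d\mid N}n_d[d]$, take $D=\sum\frac{n_d}d\,\pi_d^*\delta_0$ and the cocycle $D*\sigma_0$.

*The explicit formula.* If $\sum n_d=0$, then $e_1$ is good and Theorem 2(b) applies. By (1) and $[d]_*\kappa=\kappa$, we have
$$\Phi_D\big(e_1,(a,Nc)\big)=\sum_{dd'=N}\frac{n_d}d\,\pi_d^*\,\Phi_{\delta_0}\big(e_1,(a,d'c)\big).$$
Expanding by (4) gives the cotangent sum of [BCG].

*The Hecke relation.* For a prime $\ell\nmid N$, the coset representatives $a_j$ satisfy $(a_j)_*D=D$. So $\mathbf T_\ell$ commutes with $D*$, as does $[\ell]^*$. Since $\sum a_j^*\delta_0=[\ell]^*\delta_0+\ell\,\delta_0$, Theorem 3(b) shows that $\mathbf T_\ell-[\ell]^*-\ell$ kills the class of $\sigma_0$, hence that of $D*\sigma_0$. On the coefficient of $dz$ this is the relation $\mathbf T_\ell-\ell[\ell]^*-1=0$.

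*The class modulo constants.* Since $\partial\kappa=\delta_0$, we have $\partial K_{\delta_0}(v,w)=K_{\delta_0}(w)-K_{\delta_0}(v)$. A closed $2$-current on $T$ is cohomologous to a multiple of $dz$. By Theorem 1, $\Phi_{\delta_0}$ is therefore a modular symbol modulo $\mathbf C\,dz$. On unimodular pairs it is $\varepsilon(v^*)\varepsilon(w^*)\,dz$.

As $H^3(T)=0$, every primitive of $\delta_0$ is equivalent to one with $K_1(g)=K_{\delta_0}(ge_1)$. Then $K_2-\Phi_{\delta_0}$ is closed, so this symbol represents the class of $\sigma_0$ modulo constants.

This class is non-zero. Given a meromorphic $2$-form $b$, take its homogeneous part of degree $0$ at the origin and contract with the Euler field. The result is a rational $1$-form on $\mathbf P^1$, whose residues form a divisor $r(b)$ of degree zero. The map $r$ is equivariant and kills constants. It sends $\Phi_{\delta_0}(v,w)$ to a fixed non-zero multiple of $[w]-[v]$. If the cocycle were a coboundary, $\mathbf P^1(\mathbf C)$ would carry an invariant divisor of degree one. But $\Gamma_0(N)$ has no finite orbit there.

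## 7. The elliptic case: proof of Theorem 3(c)

Let $\mathcal T\to\mathfrak H$ be the family with fibres $(\mathbf C/(\mathbf Z+\tau\mathbf Z))^n$. Real coordinates identify every fibre with $(\mathbf R/\mathbf Z)^{2n}$. Arrangements, normalised primitives and $M^{(1)}=\varinjlim H^n(U)^{(1)}$ are then independent of $\tau$. The group $\mathrm{SL}_2(\mathbf Z)$ acts on $M^{(1)}$ and commutes with $G$.

**Lemma 7.** *Let $U$ be affine and $c\in H^n(U)^{(1)}$. Then $c$ has a finite orbit under $\mathrm{SL}_2(\mathbf Z)$. There is a unique closed meromorphic $n$-form on $\mathcal T$ that is regular outside the arrangement, is killed by a power of $[s]_*-1$, and induces $c$ on the fibres.*

*Proof.* Choose $N\ge3$ such that every layer contains an $N$-torsion point. Since $L(T)=0$ in positive dimension, (6) and induction show that $c$ is determined by its iterated residues along complete flags of layers. These residues are topological invariants, and $\Gamma(N)$ preserves each layer. So $\Gamma(N)$ fixes $c$.

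The family of complements descends to a smooth affine variety $\mathcal U$ over the affine curve $Y(N)$. Local systems on $Y(N)$ have no $H^2$, so $c$ extends to $H^n(\mathcal U)$ by the Leray spectral sequence. Represent the extension by a closed algebraic form $\omega$.

By Lemma 4, the restriction of $\omega$ to each fibre is killed by a monic polynomial in $[s]_*$ with integer roots. There are countably many such polynomials. One of them therefore works on infinitely many fibres, and hence on all. It sends $\omega$ to a section of $\Omega^1_{Y(N)}\otimes\Omega^{n-1}_{\mathcal U/Y(N)}$, to which the same argument applies. So $\omega$ is killed by a non-zero polynomial in $[s]_*$, and its component for the eigenvalue $1$ is the required form.

By Theorem 1, the difference of two such forms vanishes on the fibres. It is thus of the shape $d\tau\wedge\eta$, and on each fibre $\eta$ lies in $\Omega^{n-1}(U)^{(1)}=0$. ∎

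The lemma embeds $M^{(1)}$ equivariantly in $\Omega^n_{\rm mer}(\mathcal T)$. The $\Lambda$-invariant elements give forms on the family over $\Lambda\backslash\mathfrak H$. Averaging over the finite $\Lambda$-orbits gives a $G$-equivariant retraction $M^{(1)}\to(M^{(1)})^\Lambda$. In particular $H^{n-1}(G,(M^{(1)})^\Lambda)$ injects into $H^{n-1}(G,M^{(1)})$.

The class of the form (10) is the unique trace-fixed class with its residues. Hence the class of $\Phi_D(v_1,\dots,v_n)$ is independent of $\tau$, and depends $\mathrm{SL}_2(\mathbf Z)$-equivariantly on $D$. The group $\mathrm{SL}_2(\mathbf Z)$ also preserves each subgroup $A[N]v$. So if $D$ is $\Lambda$-invariant, the cocycles of Theorem 2(b) and (c) take values in $(M^{(1)})^\Lambda$.

This defines $S[D]$ for the family and proves (a), (b), (c) and (e) there. Applying the retraction to the cocycle (3) proves (d) for every $\Lambda$-stable $U_0$.

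A matrix $b\in M_2(\mathbf Z)$ of positive determinant acts holomorphically on $\mathcal T$. It acts on $(\mathbf R/\mathbf Z)^{2n}$ by an isogeny commuting with $G$, and this isogeny preserves normalised primitives. So $b^*S[D]=S[b^*D]$. Summing over cosets gives the equivariance for the Hecke operators of $\Lambda$.

Finally, suppose that $|D|\subset(\mathbf Q/\mathbf Z)^n$. In (4), write $b_j=\alpha_j\tau+\beta_j$, with fixed representatives for the $\alpha_j$ modulo $\mathbf Z$. The difference $(E_1^*-E_1)(\tau,v_j^*-b_j)$ does not depend on $\beta_j$. The sum of $D(hb)$ over $\beta_j$ is zero, because $v_j$ is good. We may therefore replace $E_1^*$ by $E_1$, one factor at a time. ∎

**Remark (linearity of regular representatives).** Take for $U_0$ the complement of the hyperplanes through $|D|$ in $n$ given independent directions. Theorem 2(d) then gives a cocycle with the poles required in [BCG, Theorem 2.8]. Its pull-back by $[s]$ is such a cocycle for $[s]^*D$. For $D$ supported in a fixed finite invariant set $\Sigma$, a choice of basis gives representatives that are linear in $D$, with poles through $\Sigma$.

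Linearity fails if the poles must pass through $|D|$ itself. Take $n=2$, $G=\Gamma(N)$, and $N$-torsion points $x,y,z$ with distinct first coordinates and distinct second coordinates. Let $Z_D$ be the union of the horizontal and vertical curves through $|D|$. Suppose that $c_D$ represents $S[D]$, is linear in $D$, and that $c_D(g,g')$ is regular outside $gZ_D\cup g'Z_D$.

Take iterated residues at all flags $P\in C$, with $C$ a curve. By (9) and the two reciprocity laws for residues on a surface, the suitably normalised residues of $c_D(g,g')$ equal $g'\gamma_D-g\gamma_D$. Here $\gamma_D$ is a finitely supported function on flags with
$$\sum_P\gamma_D(C,P)=0,\qquad\sum_C\gamma_D(C,P)=D(P).$$
Every curve has an infinite $G$-orbit. So $\gamma_D$ is unique, hence linear in $D$, and it is supported on $Z_D$.

The two rules force $\gamma_{\delta_x-\delta_y}$ to be non-zero at $(x_1,y_2)$ or at $(y_1,x_2)$. They force $\gamma_{\delta_y-\delta_z}$ and $\gamma_{\delta_z-\delta_x}$ to vanish at both points. The three functions thus cannot sum to zero, which contradicts linearity.
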